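# Equitable colorings of hypergraphs beyond the Local Lemma bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, for large $d$, every $n$-vertex 3-graph of maximum degree at most $d$ has an equitable $r$-coloring whenever $r\ge 2\sqrt d$. If $n/r$ exceeds an absolute constant, then $r\ge1.13\sqrt d$ suffices. Both results hold for $k$-graphs with $d^{1/(k-1)}$ in place of $\sqrt d$, and the colorings can be found in deterministic polynomial time. This proves one conjecture of Kierstead and Mubayi in full and another for all but finitely many 3-graphs. It also improves the known bound on the ordinary chromatic number.

## 1. Introduction

A *$k$-graph* is a $k$-uniform hypergraph. We write $n$ for its number of vertices and $\Delta$ for its maximum degree. A vertex set is *independent* if it contains no edge. An *equitable $r$-coloring* is a partition of the vertices into $r$ independent sets whose sizes differ by at most one.

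Hajnal and Szemerédi [8] proved that a graph has an equitable $r$-coloring whenever $r>\Delta$. Such a coloring can be found in polynomial time [11].

### Previous results

Kierstead and Mubayi [12] proved that a 3-graph of maximum degree $d\ge2$ has an equitable $r$-coloring if $r>10^7\sqrt d\log^2d$, and they gave a randomized algorithm. They made two conjectures.

**Conjecture A** [12, Conjecture 3]. If $r>2.86\sqrt d$, every 3-graph of maximum degree $d$ has an equitable $r$-coloring.

**Conjecture B** [12, Conjecture 10]. For each $k\ge3$ there is $c$ such that, if $r\ge cd^{1/(k-1)}$, every $k$-graph of maximum degree $d$ has an equitable $r$-coloring, and one can be found in deterministic polynomial time.

To our knowledge, the best published existence bound in terms of maximum degree comes from the packing theorem of Lu and Székely [14]. It gives an equitable $r$-coloring when $r\mid n$ and $d\le r^{k-1}/(2ek)$. For $k=3$ this requires $r\ge\sqrt{6ed}\approx4.04\sqrt d$. The recent theorem of Delcourt, Henderson, Lesgourgues and Postle [5] assumes a codegree bound instead.

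For ordinary proper colorings, Wanless and Wood [18] sharpened the Local Lemma bound of Erdős and Lovász [6] to $\chi\le\lceil w_kd^{1/(k-1)}\rceil$, where
$$w_k=\frac{k-1}{k-2}(k-2)^{1/(k-1)}=\min_{x>0}\,(x+x^{2-k})\le2 .$$
Greedy coloring arguments [17, 4] improve the dependence on $k$. For $k=3$ and large $d$, Pluhár's chain criterion [17] combined with the Local Lemma gives the constant $e/\sqrt2\approx1.92$.

### New results

Put $\alpha_k=1/\Gamma\!\left(\frac k{k-1}\right)$. Then $\alpha_3=2/\sqrt\pi$, and $1<\alpha_k<1.13$ for all $k\ge3$.

**Theorem 1.** For each $k\ge3$ there are $c_k<w_k$ and $d_0$ such that the following holds. If $d\ge d_0$ and $r\ge c_kd^{1/(k-1)}$, then every $k$-graph with $\Delta\le d$ has an equitable $r$-coloring. It can be found in deterministic polynomial time.

**Theorem 2.** For each $k\ge3$ and $c>\alpha_k$ there is $C$ such that the following holds. If $d\ge C$, $r\ge cd^{1/(k-1)}$ and $n\ge Cr$, then every $n$-vertex $k$-graph with $\Delta\le d$ has an equitable $r$-coloring. It can be found in deterministic polynomial time.

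Neither theorem has a divisibility assumption.

**Corollary 3.**

(a) Conjecture B is true.

(b) There is an absolute constant $n_0$ such that Conjecture A holds, for all $d$ and $r$, for every 3-graph with at least $n_0$ vertices.

(c) For fixed $k\ge3$ and $d\to\infty$, every $k$-graph with $\Delta\le d$ has $\chi\le(\alpha_k+o(1))d^{1/(k-1)}$.

We do not compute $d_0$ or $n_0$, and Conjecture A remains open for finitely many 3-graphs. Complete 3-graphs show that for $k=3$ no constant below $1/\sqrt2$ is possible.

Section 2 gives a deterministic local lemma in which distributions may depend on earlier choices. Section 3 reduces the problem to a bounded number of colors. Sections 4 and 5 treat large and small color classes, and Section 6 assembles the proofs.

Throughout, $k\ge3$ is fixed. "Polynomial time" always means deterministic polynomial time, with an exponent that may depend on the fixed constants.

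## 2. A backtracking lemma

The next proof adapts the resampling table of Moser and Tardos [16] and its derandomization by Chandrasekaran, Goyal and Haeupler [3].

Let $X$ be a finite set of variables with finite domains. Certain partial assignments are *legal*. The empty assignment is legal, and erasing values preserves legality. Write $\tau[x=\xi]$ for the extension of $\tau$ that gives $x$ the value $\xi$.

There are $N$ *tests*. A test $a$ has a *scope* $S_a\subseteq X$ and a nonnegative rational-valued function $\Phi_a$ on partial assignments, which depends only on their restriction to $S_a$. Two tests are *adjacent* if they are equal or their scopes meet.

**Lemma 4.** Let $D\ge2$, and suppose every test is adjacent to at most $D$ tests. Assume:

1. $\Phi_a(\emptyset)\le D^{-10}$ for every $a$.
2. Suppose $\sigma$ is legal, all $\Phi_a(\sigma)<1$, and $x$ is unassigned in $\sigma$. Then there is a random value $\xi$ such that $\sigma[x=\xi]$ is always legal and
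$$\mathbb E\,\Phi_a(\tau[x=\xi])\le\Phi_a(\tau)$$
for every test $a$ and every partial assignment $\tau$ in which $x$ is unassigned.

Then some complete legal assignment has all $\Phi_a<1$. It can be found in time polynomial in $N$, $D$, $|X|$, the domain sizes, and the time needed to check legality and evaluate tests.

*Proof.* Start with $\sigma=\emptyset$. If some $\Phi_a(\sigma)\ge1$, *reset* $a$ by erasing all values in $S_a$. Otherwise, stop if $\sigma$ is complete, and if it is not, give an unassigned variable a legal value by the rule below.

**Histories.** The *level* of a reset is one more than the largest level of an earlier reset of an adjacent test, or $1$ if there is none. Record a reset of $a$ at level $\ell$ as $(a,\ell)$. Call two such pairs adjacent if their tests are adjacent.

A *history* is a finite set of pairs in which distinct adjacent pairs have different levels, and every pair of level $\ell>1$ is adjacent to a pair of level $\ell-1$. The record of the algorithm is a history, and so is every union of its connected components.

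Let $T$ be the least positive integer with $D^T\ge N$. Let $\mathcal W$ consist of the histories $W$ with $T\le|W|<2T$ whose tests, together with at most one further test, form a connected set.

We count the members of $\mathcal W$ of size $w$. The connected set is the range of a walk with $2w$ steps, so it has at most $ND^{2w}$ choices. The pairs of level $1$ then have at most $2^{w+1}\le4^w$ choices. Give every other pair an adjacent parent one level below it, and list the resulting forest in breadth-first order. There are at most $4^w$ choices for the numbers of children and at most $D^w$ for their tests. The total is at most $ND^{7w}$. Since $D^T\le ND$, we can list $\mathcal W$ in polynomial time.

**The rule.** Keep a table, initially blank. Its entry $(x,j)$ stores the value, if any, given to $x$ while exactly $j$ resets involving $x$ have occurred. For $W\in\mathcal W$ and $(a,\ell)\in W$, let $\tau_{W,a,\ell}$ be the partial assignment that reads, for each $x\in S_a$, the entry $(x,j)$ with
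$$j=|\{(b,\ell')\in W:\ \ell'<\ell,\ x\in S_b\}|.$$
Distinct pairs of $W$ read disjoint sets of entries. Define
$$\Psi=\sum_{W\in\mathcal W}\ \prod_{(a,\ell)\in W}\Phi_a(\tau_{W,a,\ell}).$$
Initially $\Psi\le\sum_{w\ge T}ND^{-3w}\le\sum_{w\ge1}D^{-2w}<1$.

A reset does not change the table. Assigning a variable fills one blank entry, so it affects at most one factor of each product. By assumption 2, some legal value does not increase $\Psi$. We choose such a value. Thus $\Psi<1$ at all times.

**Termination.** Suppose $W\in\mathcal W$ is a union of components of the record at some time. The resets involving any one variable lie in one component, and their levels increase with time. Hence $\tau_{W,a,\ell}$ is exactly the assignment on $S_a$ that caused the reset $(a,\ell)$. Every factor in the product for $W$ is then at least $1$, contradicting $\Psi<1$.

Now suppose a reset of $a$ creates the first component of size at least $T$. If its size is $T$, it belongs to $\mathcal W$. Otherwise the old components it merges each have size less than $T$, and their total size is at least $T$. Some union of them has size in $[T,2T)$. Its tests together with $a$ are connected, so this union belongs to $\mathcal W$. Both cases are impossible.

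There are at most $N$ components, so fewer than $NT$ resets occur. At most $|X|$ assignments occur between consecutive resets. ∎

**Lemma 5.** Fix a positive integer $K$, and let $r$ be sufficiently large in terms of $K$. Consider independent random variables with finite domains and rational distributions. Let $f_1,\dots,f_N$ be rational polynomials of degree at most $K$ in the indicators of their values. Suppose each $f_a$ shares variables with at most $r^K$ of these polynomials. Suppose also that changing variable $x$ changes $f_a$ by at most $c_{a,x}$, where $\sum_xc_{a,x}^2\le Kr^{-1/2}$.

Then, in time polynomial in $r$ and the input size, one can find an assignment with $f_a\le\mathbb Ef_a+r^{-1/5}$ for every $a$.

*Proof.* McDiarmid's inequality [15] gives $\Pr(|f_a-\mathbb Ef_a|\ge t)\le2\exp(-2t^2\sqrt r/K)$. Take $M=21K$ and
$$\Phi_a(\tau)=r^{2M}\,\mathbb E\big[(f_a-\mathbb Ef_a)^{10M}\mid\tau\big].$$
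Integrating the tail bound gives $\Phi_a(\emptyset)=O_K(r^{-M/2})\le r^{-10K}$. Each $\Phi_a$ can be evaluated by expanding a polynomial of bounded degree. Apply Lemma 4 with $D=r^K$, with all assignments legal, and with each variable's own distribution in assumption 2. ∎

## 3. Reduction to a bounded number of colors

We work with hypergraphs $F=H\cup G$, where $H$ is a $k$-graph and $G$ is a graph on the same vertex set $V$. Call $F$ *$(r,\delta,\varepsilon)$-bounded* if
$$\Delta(H)\le\delta r^{k-1}\qquad\text{and}\qquad\Delta(G)\le\varepsilon r.$$
We say $F'$ *covers* $F$ if every edge of $F$ contains an edge of $F'$. Independent sets of $F'$ are then independent in $F$. Two vertices are *neighbors* if they lie in a common edge.

**Cleaning.** As in [12], we replace pairs of large codegree by graph edges. Let $\delta,\varepsilon\le1$ and let $r$ be large. Add to $G$ every pair $uv$ with codegree $d_H(u,v)>r^{k-3/2}$, and delete the edges of $H$ containing such pairs. Each vertex gains at most $k\sqrt r$ graph edges. The result therefore covers $F$ and is $(r,\delta,\varepsilon+kr^{-1/2})$-bounded.

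After cleaning, put $c_v(v)=0$, and for $u\ne v$ put
$$c_v(u)=r^{1-k}d_H(u,v)+r^{-1}\mathbf 1[uv\in G].$$
Every vertex has at most $r^k$ neighbors, and
$$c_v(u)\le2r^{-1/2},\qquad\sum_uc_v(u)\le k+1,\qquad\sum_uc_v(u)^2\le2(k+1)r^{-1/2}.\tag{1}$$

We now halve repeatedly, as in Alon's work on strong colorings [1].

**Lemma 6.** Let $r$ be sufficiently large in terms of $k$. Let $F$ be $(r,\delta,\varepsilon)$-bounded on $n\ge r$ vertices, with $\delta,\varepsilon\le1$. Put $r_1=\lfloor r/2\rfloor$ and $r_2=r-r_1$. In polynomial time one can find a partition $V=V_1\cup V_2$ with $|V_1|=\lfloor nr_1/r\rfloor$, and an $(r_i,\delta+r^{-1/6},\varepsilon+r^{-1/6})$-bounded cover of each $F[V_i]$.

*Proof.* Clean $F$. Put $z=n-2\lfloor nr_1/r\rfloor$, so $0\le z\le n/r+2\le3n/r$. Take $z$ disjoint sets of $\lfloor r/4\rfloor$ vertices, and form $Z$ by choosing a uniformly random vertex from each.

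The function $\sum_{u\in Z}c_v(u)$ has expectation $O(1/r)$ and shares variables with at most $r^{2k+1}$ such functions. By (1) and Lemma 5, we can find $Z$ with
$$\sum_{u\in Z}c_v(u)\le2r^{-1/5}\quad\text{for every }v.\tag{2}$$

Pair the vertices of $V\setminus Z$ arbitrarily. Split each pair between $Y_1$ and $Y_2$, independently and uniformly. For $v\in V$ and $i\in\{1,2\}$, consider
$$r^{1-k}\,|\{e\in H:v\in e,\ e-v\subseteq Y_i\}|\qquad\text{and}\qquad r^{-1}|N_G(v)\cap Y_i|.$$
Their expectations are at most $2^{1-k}\delta$ and $(\varepsilon+kr^{-1/2})/2$. Reversing the split of a pair $uu'$ changes either by at most $c_v(u)+c_v(u')$. Each shares variables with $O(r^{2k})$ such functions. Lemma 5 gives a split in which none exceeds its expectation by more than $r^{-1/5}$.

Set $V_1=Y_1$ and $V_2=Y_2\cup Z$. By (2),
$$\Delta(H[V_i])\le(2^{1-k}\delta+3r^{-1/5})r^{k-1},\qquad\Delta(G[V_i])\le(\varepsilon/2+4r^{-1/5})r.$$
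The lemma follows because $r_i\ge(r-1)/2$. ∎

**Proposition 7.** Fix $0<\delta_0<\delta\le1$ and $0<\varepsilon\le1$, and let $R$ be a sufficiently large integer. Let $H$ be a $k$-graph with $n\ge r\ge R$ and $\Delta(H)\le\delta_0r^{k-1}$. Put $q=\lfloor n/r\rfloor$. In polynomial time one can find a partition $V=\bigcup_jV_j$, integers $r_j$ with sum $r$, and $(r_j,\delta,\varepsilon)$-bounded covers $F_j$ of $H[V_j]$ such that
$$R\le r_j<2R,\qquad qr_j\le|V_j|\le(q+1)r_j.$$
Equitable $r_j$-colorings of the $F_j$ together give an equitable $r$-coloring of $H$.

*Proof.* Apply Lemma 6 to any part with at least $2R$ colors, and repeat. Each split preserves the bounds on $|V_j|$. Along each branch the number of colors decreases geometrically, so the errors sum to $O(R^{-1/6})$. There are fewer than $r$ splits. Finally, every class in an equitable $r_j$-coloring of $F_j$ has size $q$ or $q+1$. ∎

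## 4. Large color classes

We color blocks of $r$ vertices, using every color once in each block. The integral that determines the constant is the one in the asymptotic Caro–Tuza bound for independent sets [2].

**Proposition 8.** Let $0<\delta<\alpha_k^{1-k}$. There is $\varepsilon>0$ such that, for every sufficiently large $r$, every $(r,\delta,\varepsilon)$-bounded $F$ on more than $3r^{2k+3}$ vertices has an equitable $r$-coloring. For fixed $r$, it can be found in polynomial time.

*Proof.* **Step 1: constants.** The hypothesis says that
$$\int_0^\infty e^{-\delta t^{k-1}}dt=\frac1{\alpha_k\delta^{1/(k-1)}}>1.$$
Choose a rational $\rho>0$ and an integer $m$ with $\sum_{i=1}^m\rho e^{-\delta(i\rho)^{k-1}}>1$. We can then choose rationals $f_i,g_i$ and $\varepsilon\in(0,1)$ with
$$\sum_{i=1}^m\rho f_i=1,\qquad0<f_i<g_i<\exp\big(-\delta(i\rho)^{k-1}-2\varepsilon i\rho\big).\tag{3}$$
Since $f_i<g_i$, for a small rational $\theta>0$ there are rationals $\lambda_i$ with
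$$1+\theta(1-g_i)<\lambda_i<(1+\theta)^{1-f_i}.\tag{4}$$
Let $r$ be large in terms of these constants. Clean $F$, so that (1) holds and $\Delta(G)\le2\varepsilon r$.

**Step 2: blocks.** Call a pair of neighbors a *link*. We partition $V$ into blocks of size $r$, with at most one smaller block, so that:

> (∗) No link lies inside a block, and at most one link joins any two blocks.

Start with any partition having these sizes. Call two blocks adjacent if a link joins them, and two links parallel if they join the same two blocks. A block is adjacent to at most $r^{k+1}$ others, and there are more than $3r^{2k+2}$ blocks. So for every block $B$ there is a block $B'$ at distance at least $3$ from it.

Swap $v\in B$ with any $v'\in B'$. Afterwards, no link at $v$ or $v'$ lies inside a block or is parallel to a link avoiding both vertices. Such swaps therefore eliminate all links inside blocks.

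Once there are none, a swap cannot make a link at $v$ parallel to a link at $v'$. Two links at the same swapped vertex are parallel afterwards only if they were before. Thus swapping a vertex that lies in exactly one of two parallel links reduces the number of parallel pairs. This gives (∗) in polynomial time.

Pad the smaller block with isolated vertices. It suffices to find a proper coloring that is a bijection from each block to $[r]$. Deleting the padding then leaves an equitable coloring.

**Step 3: layers.** Independently put each block in layer $i\in[m]$ with probability $\rho f_i$. For a vertex $u$ in layer $j$, write $\ell(u)=j$ and $p_u=1/(f_jr)$. Define
$$\Lambda_{v,i}=\sum_{e\in F:\,v\in e}\ \prod_{u\in e-v}p_u\mathbf 1[\ell(u)\le i].$$
Each factor has expectation $i\rho/r$. By (∗), the factors in each product are independent. Hence
$$\mathbb E\Lambda_{v,i}\le\delta(i\rho)^{k-1}+2\varepsilon i\rho.$$
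A block contains at most one neighbor $u$ of $v$, and changing its layer changes $\Lambda_{v,i}$ by $O(c_v(u))$. Each $\Lambda_{v,i}$ shares variables with at most $mr^{2k+1}$ of these functions. By Lemma 5, we can fix the layers so that every $\Lambda_{v,i}$ exceeds its expectation by at most $r^{-1/5}$.

For $v$ in layer $i$, let $E_v$ be the set of edges that contain $v$ and lie within layers $1,\dots,i$. Each term of $\Lambda_{v,i}$ is $O(1/r)$, so (3) gives
$$\prod_{e\in E_v}\Big(1-\prod_{u\in e-v}p_u\Big)\ge e^{-(1+O(1/r))\Lambda_{v,i}}\ge g_i.\tag{5}$$

**Step 4: tests.** Our variables are now the blocks, and their values are bijections to $[r]$. For a partial assignment $\tau$, put $z_{u,c}=p_u$ if $u$ is uncolored, and $z_{u,c}=\mathbf 1[\tau(u)=c]$ otherwise. Set
$$A_{v,c}(\tau)=\prod_{e\in E_v}\Big(1-\prod_{u\in e-v}z_{u,c}\Big)\in[0,1].$$
For a block $B$ in layer $i$, define
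$$\Phi_B(\tau)=\sum_{\substack{U\subseteq B,\ J\subseteq[r]\\|U|+|J|>r}}\ \prod_{v\in U}\prod_{c\in J}\frac{1+\theta(1-A_{v,c}(\tau))}{\lambda_i}.\tag{6}$$
This depends only on the blocks adjacent to $B$.

By (4) and (5), the $(U,J)$ term at $\tau=\emptyset$ is at most $e^{-\kappa|U||J|}$ for a constant $\kappa>0$. If the smaller of $U,J$ has size $a$, then the larger has size greater than $r/2$ and its complement has size less than $a$. There are at most $2r^{2a}$ such pairs. Therefore
$$\Phi_B(\emptyset)\le\sum_{a\ge1}2r^{2a}e^{-\kappa ar/2}\le e^{-\kappa r/3}.\tag{7}$$

**Step 5: coloring one block.** Let $\sigma$ properly color some blocks in layers $1,\dots,i$. Let $B$ be an uncolored block in layer $i$ with $\Phi_B(\sigma)<1$.

Call $(v,c)\in B\times[r]$ *blocked* if giving $v$ color $c$ would complete a monochromatic edge. That edge belongs to $E_v$, so $A_{v,c}(\sigma)=0$. Let $e(U,J)$ count the unblocked pairs in $U\times J$. Every term of (6) is less than $1$, so (4) implies
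$$e(U,J)\ge f_i|U||J|\ge f_ir(|U|+|J|-r)\qquad\text{if }|U|+|J|>r.\tag{8}$$

Form a network with arcs of capacity $1$ from a source to each vertex of $B$ and from each color to a sink. Give each unblocked pair an arc of capacity $1/(f_ir)$. A cut with $U$ on the source side and $J$ on the sink side has capacity
$$(r-|U|)+(r-|J|)+e(U,J)/(f_ir).$$
This is at least $r$, trivially if $|U|+|J|\le r$ and by (8) otherwise.

By the max-flow min-cut theorem, there is a doubly stochastic matrix supported on unblocked pairs with entries at most $1/(f_ir)$. Birkhoff's theorem gives a random bijection $\xi:B\to[r]$ that uses only unblocked pairs and satisfies
$$\Pr(\xi(u)=c)\le p_u\qquad(u\in B,\ c\in[r]).\tag{9}$$
An edge meets $B$ at most once, so $\sigma[B=\xi]$ is always proper.

We claim that for every block $B'$ and every $\tau$ in which $B$ is uncolored,
$$\mathbb E\,\Phi_{B'}(\tau[B=\xi])\le\Phi_{B'}(\tau).\tag{10}$$
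By (∗), a term of $\Phi_{B'}$ depends on at most one vertex $u\in B$. If it depends on none, it is unchanged. Otherwise it has the form $\prod_{c\in J}h_c(z_{u,c})$.

As a function of $z_{u,c}\in[0,1]$, each $A_{v,c}$ is a product of nonnegative nonincreasing affine functions. It is therefore nonincreasing and convex. Only one vertex of $B'$ is a neighbor of $u$, so each $h_c$ is positive, nondecreasing and concave.

Put $t_c=h_c(1)/h_c(0)-1\ge0$. Since $u$ receives exactly one color, the expected new value of the term is
$$\Big(1+\sum_{c\in J}t_c\Pr(\xi(u)=c)\Big)\prod_{c\in J}h_c(0)\ \le\ \prod_{c\in J}h_c(0)(1+p_ut_c)\ \le\ \prod_{c\in J}h_c(p_u).$$
The first inequality uses (9), and the second uses concavity. This proves (10).

**Step 6: coloring all blocks.** Put $D=r^{2k+2}$. We construct proper colorings $\sigma_i$ of layers $1,\dots,i$ such that
$$\Phi_B(\sigma_i)\le D^{-10(m-i)}\quad\text{for every block }B.$$
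For $\sigma_0=\emptyset$ this follows from (7).

Given $\sigma_{i-1}$, apply Lemma 4 to the blocks of layer $i$. An assignment $\tau$ is legal if $\sigma_{i-1}\cup\tau$ is proper. For every block $B$, use the test
$$\tau\mapsto D^{10(m-i)}\Phi_B(\sigma_{i-1}\cup\tau),$$
whose scope consists of the layer-$i$ blocks adjacent to $B$. Each test is adjacent to at most $D$ tests. Assumption 1 holds by induction, and assumption 2 holds by Step 5. This gives $\sigma_i$, and $\sigma_m$ is the required coloring.

For fixed $r$, all domains and tests have bounded size, so the procedure takes polynomial time. ∎

## 5. Small color classes

We use two published results about $s$-graphs, for fixed $s\ge2$. A *fractional matching* is a nonnegative edge weighting with total weight at most $1$ at each vertex.

**Rounding** (Kahn [9]). For every $\beta>0$ there is $\zeta>0$ with the following property. Suppose an $s$-graph has a fractional matching of total weight $t$ in which the edges containing any given pair have total weight at most $\zeta$. Then it has a matching of size at least $(1-\beta)t$.

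**Absorption** (Lo and Markström [13, Lemma 1.1]). For all $\eta,\nu>0$ there is $\beta>0$ such that the following holds for large $N$. Let $\mathcal K$ be an $s$-graph on $N$ vertices. Suppose that for any distinct $u,v$, at least $\eta N^{s-1}$ sets $Y$ of size $s-1$ make both $Y+u$ and $Y+v$ edges. Then there is a set $U$, with $|U|\le\nu N$ and $s\mid|U|$, such that $\mathcal K[U\cup W]$ has a perfect matching for every $W$ disjoint from $U$ with $|W|\le\beta N$ and $s\mid|W|$.

In this section $s\ge2$ and $0<\delta<1$ are fixed and satisfy
$$\Big(1-\frac1{(k-1)(s-1)}\Big)\,w_k\,\delta^{1/(k-1)}<1.\tag{11}$$

Suppose $F$ has $n$ vertices, where $(s-1)r<n\le sr$. Add $z=sr-n$ *dummy* vertices. Let $\mathcal K(F,r)$ be the $s$-graph whose edges are the $s$-sets that contain at most one dummy and no edge of $F$. A perfect matching of $\mathcal K(F,r)$ gives an equitable $r$-coloring of $F$.

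**Lemma 9.** There is $\varepsilon>0$ such that the following hold as $r\to\infty$, uniformly over all $(r,\delta,\varepsilon)$-bounded $F$ with $(s-1)r<n\le sr$.

(a) For distinct $u,v\in V$, there are $\Omega(r^{s-1})$ sets $Y\subseteq V\setminus\{u,v\}$ of size $s-1$ such that $Y+u$ and $Y+v$ are both independent.

(b) $\mathcal K(F,r)$ has a matching of size $(1-o(1))r$.

*Proof.* Put
$$d=\delta r^{k-1},\qquad m=\big\lceil((k-2)d)^{1/(k-1)}\big\rceil,\qquad L=d/m^{k-2}.$$
Then $L\le m/(k-2)\le m$. By (11), there is a constant $\mu>0$ with $m+\frac{s-2}{s-1}L\le(1-2\mu)r$ for large $r$. Hence
$$(i+1)m+iL\le(i+1)r-2\mu r\qquad(0\le i\le s-2).\tag{12}$$
Choose constants $\eta,\varepsilon>0$ so small that, for large $r$,
$$1+\big((1-\eta)^{-s}-1\big)sL+s\varepsilon r\le\mu r.\tag{13}$$

**A greedy procedure.** Order the vertices, and let $y_0$ be the first. We allow $y_0$ to have $\lambda$ times the permitted degrees, where $\lambda\in\{1,2\}$. For an edge $e$, let $e^-$ be $e$ without its last vertex. A set $I$ *blocks* that last vertex if $e^-\subseteq I$.

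Start with $I_0=\{y_0\}$ and $T_0=V-y_0$. Given $I_i$ and $T_i$, let the *pool* $P_{i+1}$ consist of the first $m$ vertices of $T_i$ not blocked by $I_i$. We choose $y_{i+1}\in P_{i+1}$ as described below. Put $I_{i+1}=I_i+y_{i+1}$, and let $T_{i+1}$ consist of the vertices after the whole pool. Each $I_i$ is independent.

For $e\in H$, define
$$W_i(e)=\begin{cases}m^{-|e^-\cap T_i|}&\text{if }e^-\subseteq I_i\cup T_i,\\0&\text{otherwise.}\end{cases}$$
The average of $W_{i+1}(e)$ over $y_{i+1}\in P_{i+1}$ is at most $W_i(e)$. Indeed, if $e^-$ misses $T_i\setminus T_{i+1}$, the weight is unchanged. Otherwise it is nonzero for at most one choice, and that choice multiplies it by $m$.

Let $Q_i$ be the sum of $W_i(e)$ over the edges whose first vertex lies in $I_{i-1}$, with $Q_0=0$. The edges whose first vertex is $y_i$ have total $W_i$-weight at most $L$, or at most $\lambda L$ if $i=0$. So the average of $Q_{i+1}$ is at most $Q_i+L$, or at most $\lambda L$ if $i=0$.

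By Markov's inequality, at least $\eta m$ choices make $Q_{i+1}$ at most $(1-\eta)^{-1}$ times its average. Choose $y_{i+1}$ uniformly among these. Then
$$Q_i\le(1-\eta)^{-i}(i+\lambda-1)L.$$
If $e\in H$ and $e^-\subseteq I_i$, then the first vertex of $e$ lies in $I_{i-1}$, because $|e^-|\ge2$. So $e$ contributes $1$ to $Q_i$. For $i\le s-2$, the set $I_i$ therefore blocks at most $Q_i+s\varepsilon r$ vertices.

After $i$ steps, call a vertex *spent* if it is $y_0$, lies in one of $P_1,\dots,P_i$, or is blocked by $I_i$. Every vertex outside $T_i$ is spent, so the next pool consists of the first $m$ unspent vertices. By (13), for $i\le s-2$ the number of spent vertices is at most
$$im+(i+\lambda-1)L+\mu r.\tag{14}$$

**Proof of (a).** Delete the edges containing both $u$ and $v$, and identify $u$ and $v$ to form $y_0$. Run the procedure with $\lambda=2$. By (12) and $L\le m$,
$$(s-2)m+(s-1)L+\mu r\le(s-1)r-\mu r\le n-1-\mu r.$$
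By (14), the first $s-2$ pools exist, and at least $\mu r$ vertices are unspent after $s-2$ steps. Any of them extends $I_{s-2}$ to an independent set. The sequences obtained are increasing, so they give at least $(\eta m)^{s-2}\mu r$ distinct sets $Y$.

**Proof of (b).** We use an ordering and duality argument of the kind used by Keevash and Mycroft [10]. Let $\mathcal P$ be the set of distributions of a random independent set $I$ of size $s$ or $s-1$ such that $\Pr(|I|=s-1)=z/r$ and
$$\Pr(u,v\in I)\le\frac{\Pr(u\in I)+\Pr(v\in I)}{\eta m}\qquad(u\ne v).\tag{15}$$
This set is compact and convex.

Take any real weights $\omega$ on $V$. Order the vertices $v_1,\dots,v_n$ by nonincreasing weight, and run the procedure with $\lambda=1$. By (12) and (14), all $s-1$ pools exist, and $y_i$ is among the first $ir+1$ vertices. Let $I=\{y_0,\dots,y_{s-1}\}$, except that $y_{s-1}$ is omitted independently with probability $z/r$.

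A vertex appears in at most one pool, and it is then chosen with conditional probability at most $1/(\eta m)$. Conditioning on the choice of the earlier of $u,v$ proves (15). So this distribution belongs to $\mathcal P$. Since $n=(s-1)r+(r-z)$,
$$r\,\mathbb E\,\omega(I)\ge r\sum_{i=0}^{s-2}\omega(v_{ir+1})+(r-z)\,\omega(v_{(s-1)r+1})\ge\omega(V).$$
As $\omega$ was arbitrary, the separation theorem gives a member of $\mathcal P$ with $\Pr(v\in I)=1/r$ for every $v$.

Add a uniformly random dummy whenever $|I|=s-1$, and multiply all probabilities by $r$. This gives a fractional matching of $\mathcal K(F,r)$ of total weight $r$. A pair in $V$ has weight at most $2/(\eta m)$, and a pair containing a dummy has weight at most $1/z$.

If $z\le\sqrt r$, discard the edges containing dummies, whose total weight is $z$. Whether or not we do so, the total weight is at least $r-\sqrt r$ and all pair weights are $O(r^{-1/2})$. Rounding proves (b). ∎

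**Proposition 10.** Under (11), there is $\varepsilon>0$ such that, for all sufficiently large $r$, every $(r,\delta,\varepsilon)$-bounded $F$ with $(s-1)r<n\le sr$ has an equitable $r$-coloring.

*Proof.* We use induction on $s$. Choose $\delta'\in(\delta,1)$ that still satisfies (11). If $s\ge3$, then $\delta'$ also satisfies (11) for $s-1$. Choose $\varepsilon'$ small enough for Lemma 9 with $\delta'$ and, if $s\ge3$, for the induction hypothesis with $\delta'$.

Put $\varepsilon=\varepsilon'/2$. For a small constant $\nu>0$, every induced subhypergraph of $F$ is $(r',\delta',\varepsilon')$-bounded whenever $r'\ge(1-\nu)r$. Write $n=(s-1)r+b$, where $1\le b\le r$.

Suppose first that $b\le\nu r$. Remove $b$ independent $s$-sets one at a time. After $j<b$ removals there are $(s-1)(r-j)+(b-j)$ vertices, so Lemma 9(a), with $r-j$ in place of $r$, supplies the next set. The remaining $(s-1)(r-b)$ vertices split into independent $(s-1)$-sets. This is trivial if $s=2$ and follows by induction otherwise.

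Now suppose $b>\nu r$. By Lemma 9(a), $\mathcal K(F,r)$ satisfies the hypothesis of Absorption. For pairs involving dummies, apply the lemma after replacing the dummies by other vertices of $V$. Take an absorbing set $U$ of size $st$ with $t\le\nu r$, and put $r'=r-t$.

At most $r-b<r'$ dummies lie outside $U$. Hence $F'=F[V\setminus U]$ has more than $(s-1)r'$ and at most $sr'$ vertices, and $\mathcal K(F,r)-U=\mathcal K(F',r')$. By Lemma 9(b), this $s$-graph has a matching that leaves $o(r)$ vertices uncovered. Their number is divisible by $s$, so $U$ absorbs them. We obtain a perfect matching of $\mathcal K(F,r)$. ∎

## 6. Proofs of the main results

**Proof of Theorem 2.** Put $\delta_0=c^{1-k}$ and choose $\delta$ with $\delta_0<\delta<\alpha_k^{1-k}$. Take $\varepsilon$ from Proposition 8, and take $R$ large enough for Propositions 7 and 8. Put $C=3(2R)^{2k+3}$.

The hypotheses give $r\ge R$ and $\Delta\le\delta_0r^{k-1}$. Every part supplied by Proposition 7 has at least $C>3r_j^{2k+3}$ vertices. Proposition 8 colors each part in polynomial time, since $r_j<2R$ is bounded. ∎

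**Proof of Theorem 1.** We have $\alpha_k^{-1}>\int_0^1(1-t^{k-1})\,dt=(k-1)/k$. Thus
$$\alpha_k<\frac k{k-1}<\frac{k-1}{k-2}\le w_k.$$
Fix $c\in(\alpha_k,w_k)$ and an integer $C$ from Theorem 2. Choose $c_k$ with
$$\max\Big\{c,\ \Big(1-\frac1{(k-1)C}\Big)w_k\Big\}<c_k<w_k.$$
The case $n\le r$ is trivial, and Theorem 2 covers $n\ge Cr$. So assume $r<n<Cr$.

Put $\delta_0=c_k^{1-k}$. Choose $\delta\in(\delta_0,1)$ satisfying (11) for all $2\le s\le C$. Choose $\varepsilon$ and $R$ suitable for Proposition 10 for all these $s$, with $R$ also large enough for Proposition 7. For large $d_0$ we have $r\ge R$.

Proposition 7 gives parts with $r_j\le|V_j|\le Cr_j$. Each has an equitable $r_j$-coloring, trivially if $|V_j|=r_j$ and by Proposition 10 otherwise. The parts have at most $2RC$ vertices, so exhaustive search finds each coloring in constant time. ∎

For Corollary 3(b) we also need the case of fixed $d$.

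**Lemma 11.** Fix integers $d\ge1$ and $r>2.86\sqrt d$. Every sufficiently large 3-graph with $\Delta\le d$ has an equitable $r$-coloring.

*Proof.* Label the edges with $3d$ labels so that intersecting edges have different labels. Color the vertices independently and uniformly from $[r]$. In each round, choose a maximal matching of monochromatic edges greedily in order of label, and resample the colors of its vertices. This is the parallel Moser–Tardos algorithm, and it treats the colors symmetrically.

Put $x=1/(3d)$. Each edge meets at most $3d-3$ others and is initially monochromatic with probability
$$r^{-2}\le\frac{0.997}{3ed}\le0.997\,x(1-x)^{3d-3}.$$
We use two known consequences of this inequality.

- By the witness-tree bounds in [16, Section 4], the algorithm terminates almost surely. The expected number of edge resamplings after round $t$ is at most $0.997^t\,|E(H)|\,x/(1-x)\le0.997^tn$.
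- By [7], an event of initial probability $p$ that shares variables with at most $h$ edges has probability at most $p(1-x)^{-h}$ in the output.

In particular, two given vertices receive the same final color with probability at most $(1-x)^{-2d}/r\le9/(4r)$.

Call color $j$ blocked at $v$ if some edge $vuu'$ has both $u$ and $u'$ colored $j$. In the output, the expected number of blocked colors at $v$ is at most $9d/(4r)<0.28r$. Since $r\ge3$, the expected number of unblocked colors other than the color of $v$ is at least $1$.

Let $X_i$ be the size of class $i$. For $j\ne i$, let $Y_{ij}$ count the vertices of color $i$ at which $j$ is unblocked. By symmetry,
$$\mathbb EX_i=n/r,\qquad\mathbb EY_{ij}\ge n/r^2.$$

Give each vertex its own independent sequence of samples. Its color after round $t$ depends only on samples within a distance bounded in terms of $t$ and $d$. Thus the versions of $X_i$ and $Y_{ij}$ after round $t$ have variance $O_{t,d}(n)$. Their expected absolute differences from the final versions are $O_d(0.997^tn)$. Letting $t$ grow sufficiently slowly with $n$, we obtain a proper coloring in which all
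$$X_i=n/r+o(n),\qquad Y_{ij}\ge n/r^2-o(n).$$

Fix equitable target sizes. Repeatedly move a vertex from a class $i$ above its target to a class $j$ below its target, choosing a vertex counted by $Y_{ij}$. Each move keeps the coloring proper and lowers each of the counts $Y$ by at most $2d+1$. Only $o(n)$ moves are needed, so a suitable vertex always exists. ∎

**Proof of Corollary 3.** Choosing one pair from each edge gives a covering graph of maximum degree at most $d$. So whenever $r>d$, the graph theorem [8, 11] gives an equitable $r$-coloring in polynomial time.

(a) Take $c=\max\{2,d_0\}$. Use Theorem 1 if $d\ge d_0$. Otherwise $r>d$.

(b) Theorem 1 covers $d\ge d_0$, and the graph theorem covers $r>d$. Only finitely many pairs $(d,r)$ remain, and Lemma 11 applies to each.

(c) Add isolated vertices and apply Theorem 2. ∎
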